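# The principal subspaces of affine $G_2$ at arbitrary level and related boson–fermion identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The character of the level $k$ principal subspace of the affine Lie algebra $G_2^{(1)}$ is a $4k$-fold Nahm sum. We evaluate it for every $k$ as a bilinear combination of theta series of weight $3/2$, divided by $\eta^6$. The normalized character is therefore a modular function, and its effective central charge is $\frac{3k}{k+2}+\frac{9k}{3k+8}$. Modularity was previously known for $k=1$. The evaluation is the first member of a family of identities of Rogers–Ramanujan type with a second parameter $\ell$. We prove the whole family by letting $\ell$ become large.

## 1. Introduction

In 1993 Feigin and Stoyanovsky [1] associated with the level $k$ vacuum module $L_k(\mathfrak g)$ of an affine Lie algebra its principal subspace
$$W_k(\mathfrak g)=U(t^{-1}\mathfrak n[t^{-1}])\,\mathbf 1 ,\tag{1.1}$$
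where $\mathfrak n$ is spanned by the positive root vectors of $\mathfrak g$. Its character $\sum_d q^d\dim W_k(\mathfrak g)_d$ is a fermionic sum. To write such sums we put $(q)_m=\prod_{j=1}^m(1-q^j)$ and, for $\mathbf n=(n_1\ge\dots\ge n_r\ge n_{r+1}=0)$,
$$(q)_{\mathbf n}=\prod_{t=1}^r(q)_{n_t-n_{t+1}} .$$
Boldface summation variables always run over such sequences of integers.

For $\mathfrak{sl}_2$ the character is the Andrews–Gordon sum [2]. For $\mathfrak{sl}_3$ one has [1, 3]
$$\operatorname{ch}W_k(\mathfrak{sl}_3)=\sum_{\mathbf n,\mathbf N}\frac{q^{\sum_{t=1}^k(n_t^2+N_t^2-n_tN_t)}}{(q)_{\mathbf n}(q)_{\mathbf N}},\tag{1.2}$$
and this equals $\operatorname{ch}L_k(\mathfrak{sl}_2)$. Stoyanovsky [4] explained the coincidence by a deformation of $\mathfrak n$ and extended it to type $A_{2n}$. The companion identities in type $A_{2n-1}$ were conjectured by Warnaar and Zudilin [5] and proved by Creutzig and Garner [6].

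For $G_2$, Butorac [7] proved that
$$\operatorname{ch}W_k(G_2)=\sum_{\mathbf n,\mathbf N}\frac{q^{\sum_{t=1}^kn_t^2+\sum_{s=1}^{3k}N_s^2-\sum_{t=1}^kn_t(N_{3t-2}+N_{3t-1}+N_{3t})}}{(q)_{\mathbf n}(q)_{\mathbf N}} .\tag{1.3}$$
This is a Nahm sum [8] of rank $4k$.

Milas [9, 10] has recently studied the modularity of principal subspace characters in all types. At $k=1$ the normalized series (1.3) is known to be the character of a module over $L_1(\mathfrak{sl}_2)\otimes\mathrm{Vir}_{3,11}$; see [9, Theorem 10.5] and the reference given there. At higher level, even the growth as $q\to1$ is left to conjecture in [9, Section 12].

Here we evaluate (1.3) for all $k$, which settles both its modularity and its growth. Section 2 states the identities and introduces an auxiliary space. The character of that space is computed in bosonic form, up to a small error, in Section 3, and exactly in fermionic form in Section 4. Section 5 removes the error and derives the modular properties. One character needed in Section 3 is computed in Appendix A.

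## 2. Identities

Throughout, $k\ge1$ and $\ell\ge0$ are integers, and
$$\kappa=3k+4\ell+8,\qquad c=6-\frac6{k+2}-\frac{24}{\kappa}.$$
The fermionic form is
$$F_{k,\ell}=\sum_{\mathbf n,\mathbf N}\frac{q^{\sum_{t=1}^{k+\ell}n_t^2+\sum_{s=1}^{3k+\ell}N_s^2-\sum_{t=1}^kn_t(N_{3t-2}+N_{3t-1}+N_{3t})-\sum_{t=1}^{\ell}n_{k+t}N_{3k+t}}}{(q)_{\mathbf n}(q)_{\mathbf N}},\tag{2.1}$$
so that $F_{k,0}$ is (1.3).

For $m\in\mathbb Z$ let
$$\chi^{(K)}_m=\frac1{(q)_\infty^3}\sum_{j\in\mathbb Z}\bigl(m+1+2(K+2)j\bigr)\,q^{(K+2)j^2+(m+1)j}.\tag{2.2}$$
For $0\le m\le K$ this is the character of the integrable $\widehat{\mathfrak{sl}}_2$-module of level $K$ and highest weight $m$, with its top placed in degree zero [11]. Put $X_j=\chi_0^{(k)}$ for even $j$ and $X_j=q^{k/4}\chi^{(k)}_k$ for odd $j$. The bosonic form is
$$B_{k,\ell}=\frac1{(q)_\infty^3}\sum_{j\in\mathbb Z}\Bigl(1+\frac{\kappa j}2\Bigr)q^{\kappa j^2/4+j}\,X_j .\tag{2.3}$$
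Finally, let $\eta=q^{1/24}(q)_\infty$ and $\Theta_{a,m}=\sum_{u\equiv a\ (\mathrm{mod}\ 2m)}u\,q^{u^2/4m}$.

### Boson–fermion identities

**Theorem.** *For all $k\ge1$ and $\ell\ge0$,*
$$F_{k,\ell}=B_{k,\ell}.\tag{2.4}$$
*Equivalently,*
$$q^{-c/24}F_{k,\ell}=\frac{\Theta_{1,k+2}\,\Theta_{2,\kappa}-\Theta_{k+1,k+2}\,\Theta_{\kappa-2,\kappa}}{2\eta^6}.\tag{2.5}$$
*This is a modular function for a congruence subgroup, and as $\varepsilon\to0^+$*
$$F_{k,\ell}(e^{-\varepsilon})\sim\frac{4\sin\frac{\pi}{k+2}\,\sin\frac{4\pi}{\kappa}}{\sqrt{(k+2)\kappa}}\;\exp\Bigl(\frac{\pi^2c}{6\varepsilon}\Bigr).\tag{2.6}$$
*In particular, the effective central charge of $W_k(G_2)$ is $\frac{3k}{k+2}+\frac{9k}{3k+8}$.*

For example, at $\ell=0$ both sides of (2.4) begin $1+6q+13q^2+32q^3+65q^4$ for $k=1$, and $1+6q+27q^2+73q^3$ for $k=2$.

### Auxiliary identities

For a Lie algebra $\mathfrak k$ acting by currents on a vertex algebra, write $\langle\mathfrak k\rangle=U(t^{-1}\mathfrak k[t^{-1}])\mathbf 1$.

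Let $\alpha$ (long) and $\beta$ (short) be the simple roots of $G_2$, with root vectors $e_1,e_2$. Let $\mathfrak s=\operatorname{span}(e_1,h,f)$ be the copy of $\mathfrak{sl}_2$ attached to $\alpha$. Let $x,y_1,y_2$ be root vectors for $\alpha+2\beta$, $\alpha+3\beta$, $2\alpha+3\beta$. They span an abelian ideal $\mathfrak a$ of $\mathfrak q=\mathfrak s+\mathfrak n$, and their $h$-weights are $0,-1,1$.

The quotient $\mathfrak q/\mathfrak a$ is $\mathfrak{sl}_2\ltimes\mathbb C^2$. Hence there is a homomorphism $\pi:\mathfrak q\to\mathfrak{sl}_3$ with kernel $\mathfrak a$ which sends $e_1,f,e_2$ to the matrix units $E_{12},E_{21},E_{23}$. We let $\mathfrak q$ act on $L_k(G_2)\otimes L_\ell(\mathfrak{sl}_3)$ through $a\mapsto(a,\pi a)$, and define
$$Z=\langle\mathfrak a\rangle\subset L_k(G_2),\qquad Y_\ell=\langle\mathfrak s\ltimes\mathfrak a\rangle\subset L_k(G_2)\otimes L_\ell(\mathfrak{sl}_3).$$
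Let $Z(\zeta)$ be the trace of $\zeta^hq^{L_0}$ on $Z$, and let $X(\zeta)$ be the trace of $\zeta^{h/2}q^{L_0}$ on $L_k(\mathfrak{sl}_2)$. The Theorem will be deduced from three statements:
$$Z(\zeta)=X(\zeta),\tag{2.7}$$
$$\operatorname{ch}Y_\ell=B_{k,\ell}+O\bigl(q^{\ell^2/(4k(k+1))}\bigr),\tag{2.8}$$
$$\operatorname{ch}Y_\ell=F_{k,\ell}.\tag{2.9}$$
Here $O(q^D)$ denotes a series with no terms of degree less than $D$. Inequalities between series are meant coefficientwise.

Besides (1.2) and (1.3), the proofs use only standard facts on integrable modules and vertex algebras [11, 12]. One of these concerns the currents $e(z)=\sum_n e(n)z^{-n-1}$. On $L_k(\mathfrak g)$ we have $e(z)^{k+1}=0$ for a long root vector $e$, and $e(z)^{3k+1}=0$ for a short root vector of $G_2$.

## 3. Bosonic form

In this section we prove (2.8), using (2.7), which is proved in Appendix A. Put $K=k+\ell$ and $L=L_k(G_2)$, and let $L(\zeta)$ be the trace of $\zeta^hq^{L_0}$ on $L$.

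### 3.1 A linear functional

If the $h$-weight $m$ occurs in degree $d$ of $L$, then $m^2\le4kd$ by unitarity. For a series $P=\sum p_{m,d}\zeta^mq^d$ supported in this range, define
$$\Lambda[P]=\sum_{m,d}p_{m,d}\,q^d\chi^{(K)}_m=\frac1{(q)_\infty^3}\sum_jq^{(K+2)j^2+j}\bigl(1+2(K+2)j+\zeta\partial_\zeta\bigr)P(\zeta q^j)\Big|_{\zeta=1}.\tag{3.1}$$
Since $(K+2)j^2+(m+1)j\ge-m^2/(4(K+1))\ge-kd/(k+1)$, we have
$$q^d\chi_m^{(K)}=O(q^{d/(k+1)}),\tag{3.2}$$
and (3.1) converges. Because $\chi^{(K)}_{-m-2}=-\chi^{(K)}_m$, the functional $\Lambda$ sends the character of the irreducible $\mathfrak s$-module of highest weight $m$, placed in degree $d$, to $q^d\chi_m^{(K)}$.

Spectral flow gives
$$L(\zeta q^j)=q^{-kj^2}\zeta^{-2kj}L(\zeta),\qquad X(\zeta q^j)=q^{-kj^2/4}\zeta^{-kj/2}X_j(\zeta),$$
where $X_j(\zeta)$ is the trace $X_j$ with $\zeta^{h/2}$ inserted. Both $L(\zeta)$ and $X_j(\zeta)$ are invariant under $\zeta\to1/\zeta$, so their derivatives vanish at $\zeta=1$. Substituting in (3.1) and using (2.7), we obtain
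$$\Lambda[L]=L(1)\,\chi_0^{(\ell)},\qquad\Lambda[Z]=B_{k,\ell}.\tag{3.3}$$

### 3.2 Proof of (2.8)

For a graded $\mathfrak s[t]$-submodule $M\subset L$, put
$$\widehat M=U(\widehat{\mathfrak s})(M\otimes\mathbf 1)=U(t^{-1}\mathfrak s[t^{-1}])(M\otimes\mathbf 1)\subset L\otimes L_\ell(\mathfrak{sl}_2).$$
This is an integrable $\widehat{\mathfrak s}$-module of level $K$. Its part of degree at most $D$ depends only on $M_{\le D}$. We have $\widehat L=L\otimes L_\ell(\mathfrak{sl}_2)$ and $\widehat Z=Y_\ell$.

Take $D=K^2/4k$, so that all weights of $L_{\le D}$ satisfy $|m|\le K$. Choose a composition series of graded $\mathfrak s[t]$-modules
$$0=M_0\subset\dots\subset M_r=Z_{\le D}\subset\dots\subset M_s=L_{\le D}.$$
Each $M_i/M_{i-1}$ is an irreducible $\mathfrak s$-module of highest weight $m_i\le K$. It lies in one degree $d_i$ and is killed by $t\mathfrak s[t]$. Hence $\widehat M_i/\widehat M_{i-1}$ is either zero or an integrable highest weight module with character $q^{d_i}\chi_{m_i}^{(K)}$.

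Let $J$ be the set of $i$ for which this quotient is zero. By (3.2) and the first equation of (3.3),
$$\sum_{i\in J}q^{d_i}\chi^{(K)}_{m_i}=\Lambda[L_{\le D}]-\operatorname{ch}\widehat M_s=O(q^{D/(k+1)}).$$
The summands on the left have non-negative coefficients, so each of them is $O(q^{D/(k+1)})$. Keeping only those with $i\le r$, and using (3.2) again, we find
$$\operatorname{ch}\widehat Z=\Lambda[Z]+O(q^{D/(k+1)}).$$
The second equation of (3.3) now gives (2.8).

## 4. Fermionic form

We prove (2.9) by trapping a deformation of the principal subspace between two equal bounds. The use of a deformation goes back to Stoyanovsky [4]. The model by symmetric functions in Section 4.2 is that of [1].

### 4.1 Limits and ideals

Suppose that $\mathfrak k_0=\lim_{s\to\infty}\sigma_s\mathfrak k$ in a Grassmannian, where the $\sigma_s$ are graded automorphisms of the ambient vertex algebra. Then
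$$\operatorname{ch}\langle\mathfrak k_0\rangle\le\operatorname{ch}\langle\mathfrak k\rangle.\tag{4.1}$$
Indeed, each graded component is spanned by finitely many monomials in a basis of the Lie algebra, and rank cannot increase in a limit. The same holds with any further grading respected by $\mathfrak k$ and the $\sigma_s$.

For a nilpotent Lie algebra $\mathfrak k$, let $V(\mathfrak k)\cong U(t^{-1}\mathfrak k[t^{-1}])$ be its universal vacuum module at level zero. Suppose that $V(\mathfrak k)$ maps to a vertex algebra $E$ and that $\mathfrak i$ is an ideal of $\mathfrak k$. Consider $\langle\mathfrak k\rangle\subset E\otimes V(\mathfrak k/\mathfrak i)$, with the diagonal action. As graded vector spaces,
$$\langle\mathfrak k\rangle\cong\langle\mathfrak i\rangle\otimes V(\mathfrak k/\mathfrak i).\tag{4.2}$$
Moreover, the kernel of $V(\mathfrak k)\to\langle\mathfrak k\rangle$ is generated by the kernel of $V(\mathfrak i)\to\langle\mathfrak i\rangle$.

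To see this, let $u$ be an ordered monomial in the negative modes of a complement to $\mathfrak i$, and let $v\in\langle\mathfrak i\rangle$. Then $u(v\otimes\mathbf 1)$ equals $v\otimes u\mathbf 1$ plus terms with shorter monomials in the second factor. Both claims follow from the Poincaré–Birkhoff–Witt theorem.

### 4.2 Correlation functions

In Sections 4.2 and 4.3, $\mathfrak k$ is the positive nilpotent subalgebra of a simple Lie algebra, with generators $e_1,\dots,e_r$. We call the index $i$ a colour. Let $M$ be a quotient of $V(\mathfrak k)$, graded by degree and by the number of generators of each colour.

A homogeneous functional $\xi$ on $M$ is determined by its correlation function
$$\phi=\Bigl\langle\xi,\prod_{i,p}e_i(z_{i,p})\mathbf 1\Bigr\rangle .$$
This is a rational function, symmetric in each colour. Its only poles are simple poles where variables of non-commuting colours meet. The degree of $\xi$ is $\deg\phi$ plus the number of variables.

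A *shape* $\mu$ consists of one partition for each colour. Give each row $P$, of colour $i(P)$ and length $\mu_P$, a variable $w_P$, and define the specialization
$$\phi_\mu=\Bigl\langle\xi,\prod_Pe_{i(P)}(w_P)^{\mu_P}\mathbf 1\Bigr\rangle.$$
We order shapes lexicographically, after padding the partitions with zeros to a fixed length and concatenating them. Let $\Gamma_\mu$ be the space of those $\phi$ with $\phi_\nu=0$ for all $\nu>\mu$. These spaces filter the graded dual of $M$, and the successive quotients are the spaces $\{\phi_\mu:\phi\in\Gamma_\mu\}$.

*Zeros.* If $\phi\in\Gamma_\mu$ and $P,P'$ are rows of the same colour, with lengths $a\ge b$, then $\phi_\mu$ is divisible by $(w_P-w_{P'})^{2b}$.

To prove this, clear the denominator of $\phi$. Of the $a+b$ variables in these two rows, set $n$ equal to $w+\delta$ and the rest equal to $w$. The power sums of the differences $z-w$ are then $n\delta^j$. Hence the coefficient of $\delta^d$ is a polynomial in $n$ of degree at most $d$. It vanishes for $0\le n<b$ and for $a<n\le a+b$, since these $2b$ values give larger shapes. So it vanishes identically when $d<2b$.

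*Poles.* If $(\operatorname{ad}e_i)^{d+1}e_j=0$, then $e_j(n)e_i(-1)^b\mathbf 1=0$ for $n\ge d$. Thus each variable of colour $j$ has a pole of order at most $d$ against $e_i(w)^b$. Consequently the pole of $e_1(z)^ae_2(w)^b$ has order at most
$$\min(a,b)\ \text{ for }\mathfrak{sl}_3,\qquad\min(3a,b)\ \text{ for }G_2.\tag{4.3}$$

Now let non-negative integers $c_{ij}(a,b)$, $i<j$, be given. Put
$$\Delta_\mu=\prod_{\substack{P<P'\\ i(P)=i(P')}}(w_P-w_{P'})^{2\min(\mu_P,\mu_{P'})}\prod_{i(P)<i(P')}(w_P-w_{P'})^{-c_{i(P)i(P')}(\mu_P,\mu_{P'})}.$$
Let $S_\mu$ be the ring of polynomials in the $w_P$ that are symmetric in rows of equal colour and length. It is generated by the power sums over the rows meeting a given column. If $\mathbf N^i$ lists the column lengths in colour $i$, the space $\Delta_\mu S_\mu$ contributes to the character the series
$$\operatorname{wt}(\mu)=\frac{q^{\sum_{i,s}(N_s^i)^2-\sum_{i(P)<i(P')}c_{i(P)i(P')}(\mu_P,\mu_{P'})}}{\prod_i(q)_{\mathbf N^i}}.$$
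We say that $M$ *attains* $\mu$ if every element of $\Delta_\mu S_\mu$ equals $\phi_\mu$ for some $\phi\in\Gamma_\mu$. For a set $\mathcal S$ of shapes, the filtration gives two bounds.

**(U)** If the $c_{ij}$ bound the orders of the poles, and $\phi_\mu=0$ for all $\phi$ and all $\mu\notin\mathcal S$, then $\operatorname{ch}M\le\sum_{\mu\in\mathcal S}\operatorname{wt}(\mu)$.

**(L)** If $M$ attains every $\mu\in\mathcal S$, then $\operatorname{ch}M\ge\sum_{\mu\in\mathcal S}\operatorname{wt}(\mu)$.

Formulas (1.2) and (1.3) say that (U), with the pole orders (4.3), is an equality for the two principal subspaces. Therefore $W_\ell(\mathfrak{sl}_3)$ attains every shape with rows of length at most $\ell$. Likewise $W_k(G_2)$ attains every shape whose rows of colours $1$ and $2$ have lengths at most $k$ and $3k$ respectively.

### 4.3 Tensor products

Let $\mu+\mu'$ denote the row-wise sum of two shapes. Its columns are those of $\mu$ together with those of $\mu'$.

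**(P)** If $M$ attains $\mu$ and $M'$ attains $\mu'$, then $\langle\mathfrak k\rangle\subset M\otimes M'$ attains $\mu+\mu'$, with the factor $\Delta_\mu\Delta_{\mu'}$.

To prove (P), take $\phi\in\Gamma_\mu$ and $\phi'\in\Gamma_{\mu'}$. Let $\psi$ be the correlation function of the tensor product of the two functionals. By the binomial theorem, $\psi_\nu$ is a sum of positive multiples of $\phi_\lambda\phi'_{\lambda'}$, over sequences of non-negative integers with $\lambda+\lambda'=\nu$.

Sorting the rows of each colour can only increase a sequence. So a non-zero term has $\lambda\le\mu$ and $\lambda'\le\mu'$. It follows that $\nu\le\mu+\mu'$, with equality only for $\lambda=\mu$ and $\lambda'=\mu'$. Thus $\psi\in\Gamma_{\mu+\mu'}$, and $\psi_{\mu+\mu'}$ is a non-zero constant times $\phi_\mu\phi'_{\mu'}$. Finally, the products $S_\mu S_{\mu'}$ span $S_{\mu+\mu'}$, by the description of these rings in terms of columns.

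### 4.4 Proof of (2.9)

We return to $G_2$. Let $\mathcal S$ consist of the shapes whose rows of colours $1$ and $2$ have lengths at most $k+\ell$ and $3k+\ell$. Take
$$c_{12}(a,b)=\min\bigl(a+2\min(a,k),\,b\bigr).\tag{4.4}$$
Put $\tau(s)=\lceil s/3\rceil$ for $s\le3k$ and $\tau(s)=s-2k$ for $s>3k$. Then $c_{12}(a,b)$ counts the $s\le b$ with $\tau(s)\le a$. Its sum over all pairs of rows is therefore $\sum_sn_{\tau(s)}N_s$, and
$$\sum_{\mu\in\mathcal S}\operatorname{wt}(\mu)=F_{k,\ell}.$$

Let $e_{12}=[e_1,e_2]$ and apply the automorphism $\exp(\operatorname{ad}e_{12})$ to $\mathfrak s\ltimes\mathfrak a$. The result is
$$\mathfrak r=\operatorname{span}(e_1,\ e_2-f,\ e_{12}-h)\oplus\mathfrak a,\tag{4.5}$$
and $\operatorname{ch}Y_\ell=\operatorname{ch}\langle\mathfrak r\rangle$. In the grading by height, the leading terms of the basis (4.5) form a basis of $\mathfrak n$.

*Lower bound.* The one-parameter group of the height grading carries $\mathfrak r$ to $\mathfrak n$ in the limit. By (4.1), $\operatorname{ch}\langle\mathfrak r\rangle\ge\operatorname{ch}\langle\mathfrak n\rangle$, where $\langle\mathfrak n\rangle\subset W_k(G_2)\otimes W_\ell(\mathfrak{sl}_3)$.

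Given $\mu\in\mathcal S$, assign its first $k$ columns of colour $1$ and its first $3k$ columns of colour $2$ to the first factor. Assign the remaining columns to the second factor. The pole orders (4.3) add up to (4.4). By (P) and (L), $\operatorname{ch}\langle\mathfrak n\rangle\ge F_{k,\ell}$.

*Upper bound.* Let $M=\langle\mathfrak n\rangle\subset W_k(G_2)\otimes V(\mathfrak n/\mathfrak a)$. Expand $e_1(z)^ae_2(w)^b$ over the two factors. A non-zero term has $a'\le k$ currents $e_1$ and $b'$ currents $e_2$ in the first factor. By (4.3), its pole has order at most
$$\min(3a',b')+\min(a-a',b-b')\le c_{12}(a,b).$$
Let $\overline M$ be the largest quotient of $M$ on which $e_1(z)^{k+\ell+1}$ and $e_2(z)^{3k+\ell+1}$ vanish. By (U), $\operatorname{ch}\overline M\le F_{k,\ell}$.

Filter $\langle\mathfrak r\rangle$ by giving each mode of a basis element in (4.5) the height of its leading term. The associated graded space is a quotient of $V(\mathfrak n)$. The relations of $Z$ hold in it, because they are homogeneous and $\pi(\mathfrak a)=0$. By Section 4.1, it is a quotient of $M$.

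Let $f_{12}$ be a root vector for $-\alpha-\beta$. Since $-2\alpha-\beta$ is not a root, $\exp(s\operatorname{ad}f_{12})e_2=e_2-f$ for a suitable $s$. So $e_2-f$ is conjugate to $e_2$ in $G_2$, and the same calculation applies in $\mathfrak{sl}_3$. On $L_k(G_2)\otimes L_\ell(\mathfrak{sl}_3)$ we therefore have
$$e_1(z)^{k+\ell+1}=0,\qquad(e_2-f)(z)^{3k+\ell+1}=0.$$
Taking leading terms shows that $\operatorname{gr}\langle\mathfrak r\rangle$ is a quotient of $\overline M$. Hence $\operatorname{ch}\langle\mathfrak r\rangle\le F_{k,\ell}$, and (2.9) follows.

## 5. From large $\ell$ to all $\ell$. Modular properties

Fix $k$. By (2.8) and (2.9),
$$F_{k,\ell}-B_{k,\ell}=O\bigl(q^{\ell^2/(4k(k+1))}\bigr).\tag{5.1}$$
This says nothing at $\ell=0$. However, both sides depend on $\ell$ in so rigid a way that (5.1) forces them to agree for every $\ell$.

### 5.1 Proof of (2.4)

Call a sequence of series $A_\ell$ *exponential* if, for all $\ell\ge0$,
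$$A_\ell=\sum_{n\ge0}q^{n\ell}P_n(\ell),\tag{5.2}$$
where each $P_n$ is a polynomial with coefficients in $\mathbb Q[[q]]$, and the order in $q$ of $P_n$ tends to infinity with $n$.

Suppose that some $P_n$ is non-zero. Take the least such $n$, and let $v$ be the order of $P_n$. The coefficient of $q^v$ in $P_n(\ell)$ is a non-zero polynomial in $\ell$, and the later terms of (5.2) are $O(q^{(n+1)\ell})$. So $A_\ell$ has order exactly $n\ell+v$ for large $\ell$. An exponential sequence whose order grows quadratically is therefore identically zero.

The sequence $B_{k,\ell}$ is exponential by (2.3), with $n=j^2$. In view of (5.1), it remains to show that $F_{k,\ell}$ is exponential.

Put $\gamma=(n_{k+1},N_{3k+1})$, $Q(a,b)=a^2+b^2-ab$ and $[a,b]=(q)_a(q)_b$. Then
$$F_{k,\ell}=\sum_{\gamma\in\mathbb Z_{\ge0}^2}R(\gamma)\,T_\ell(\gamma).$$
Here $R(\gamma)$ is the sum over $n_1,\dots,n_k,N_1,\dots,N_{3k}$. It is independent of $\ell$, and it lies in $\mathbb Z[[q]]$ because its exponent is positive definite. The other factor satisfies
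$$T_0(\gamma)=\delta_{\gamma,0},\qquad T_\ell(\gamma)=q^{Q(\gamma)}\sum_{0\le\gamma'\le\gamma}\frac{T_{\ell-1}(\gamma')}{[\gamma-\gamma']},\tag{5.3}$$
where pairs are ordered componentwise. This is the recursion of the $A_2$ Bailey chain [13]; see also [14].

Solving (5.3) for $G_\gamma(u)=\sum_{\ell\ge0}T_\ell(\gamma)u^{-\ell-1}$ gives the rational function
$$G_\gamma(u)=\sum_{0=\gamma_0<\dots<\gamma_s=\gamma}\ \prod_{i=0}^s\frac{q^{Q(\gamma_i)}}{u-q^{Q(\gamma_i)}}\ \prod_{i=1}^s\frac1{[\gamma_i-\gamma_{i-1}]}.$$
Summing the residues of $u^\ell G_\gamma(u)$, we get, for every $\ell\ge0$,
$$T_\ell(\gamma)=\sum_{n\ge0}q^{n\ell}P_{n,\gamma}(\ell),\qquad P_{n,\gamma}(\ell)=q^n\operatorname*{Res}_{w=0}\,(1+w)^\ell\,G_\gamma\bigl(q^n(1+w)\bigr).$$
At $u=q^n(1+w)$, the factor $q^Q/(u-q^Q)$ behaves as follows:

- it equals $1/w$ if $Q=n$;
- it lies in $\mathbb Z[[q,w]]$ if $Q<n$;
- it lies in $q^{Q-n}\mathbb Z[[q,w]]$ if $Q>n$.

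Hence $P_{n,\gamma}$ is a polynomial in $\ell$ whose degree is less than the number of solutions of $Q(\gamma')=n$. Its order in $q$ is at least $\max(n,Q(\gamma))$. So $P_n=\sum_\gamma R(\gamma)P_{n,\gamma}$ converges to a polynomial of order at least $n$, and the sums over $n$ and $\gamma$ may be interchanged. This shows that $F_{k,\ell}$ is exponential and proves (2.4).

### 5.2 Proof of (2.5) and (2.6)

Completing the square in (2.2) gives
$$(q)_\infty^3\,q^{1/(4(k+2))}X_j=\begin{cases}\Theta_{1,k+2},&j\text{ even},\\ \Theta_{k+1,k+2},&j\text{ odd}.\end{cases}$$
In (2.3) put $u=\kappa j+2$. The coefficient of $X_j$ becomes $\frac12u\,q^{u^2/4\kappa-1/\kappa}$. Since $\Theta_{\kappa+2,\kappa}=-\Theta_{\kappa-2,\kappa}$, we obtain (2.5). Each $\Theta_{a,m}$ is a unary theta series of weight $3/2$ for a congruence subgroup, so (2.5) is a modular function.

Now let $q=e^{-2\pi t}$ and $\tilde q=e^{-2\pi/t}$. Poisson summation gives
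$$\Theta_{a,m}=\frac{t^{-3/2}}{\sqrt{2m}}\sum_{n\in\mathbb Z}n\sin\frac{\pi an}m\;\tilde q^{\,n^2/4m}.$$
The numerator of (2.5) is therefore
$$\frac{t^{-3}}{\sqrt{(k+2)\kappa}}\sum_{n+n'\text{ odd}}nn'\sin\frac{\pi n}{k+2}\,\sin\frac{2\pi n'}\kappa\;\tilde q^{\,\frac{n^2}{4(k+2)}+\frac{n'^2}{4\kappa}}.$$
As $\kappa>k+2$, the dominant terms are the four with $|n|=1$ and $|n'|=2$. Dividing by $2\eta^6\sim2t^{-3}\tilde q^{1/4}$ and setting $\varepsilon=2\pi t$ gives (2.6).

## 6. Closing remarks

In the variables $n_t-n_{t+1}$ and $N_s-N_{s+1}$, the series $F_{k,\ell}$ is a Nahm sum of rank $4k+2\ell$. Its matrix $A$ is positive definite, with entries $2\min(a,b)$ within each colour and $-c_{12}(a,b)$ between the colours. Let $(x_i)$ be the solution of $1-x_i=\prod_jx_j^{A_{ij}}$ with all $x_i\in(0,1)$. Comparing (2.6) with the general asymptotics of Nahm sums [8] gives
$$\frac6{\pi^2}\sum_i\mathrm L(1-x_i)=6-\frac6{k+2}-\frac{24}{3k+4\ell+8},$$
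where $\mathrm L$ is the Rogers dilogarithm.

All the inequalities of Section 4.4 are equalities. At $\ell=0$ this shows that $W_k(G_2)$ is a flat degeneration of the vertex algebra $\langle\mathfrak s\ltimes\mathfrak a\rangle$, which contains $L_k(\mathfrak{sl}_2)$. The subalgebra (4.5) is not stable under the torus, so the argument does not evaluate the character refined by the two root charges.

## Appendix A

Here we prove (2.7). We bound $Z(\zeta)$ above by $X(\zeta)$, and then bound $Z(1)$ below by $X(1)$ by way of an auxiliary fermionic sum.

### A.1 Two degenerations

Let $y_2,h_\theta,f_\theta$ be the $\mathfrak{sl}_2$-triple of the highest root $\theta=2\alpha+3\beta$. It generates a copy of $L_k(\mathfrak{sl}_2)$ on which $h$ acts as $h_\theta/2$. The automorphism $\exp(s\operatorname{ad}x)$ preserves $h$-weights and fixes $y_2$. It sends $h_\theta$ to $h_\theta-sx$. It sends $f_\theta$ to a cubic polynomial in $s$ whose leading coefficient is a non-zero multiple of $y_1$. So this copy of $\mathfrak{sl}_2$ tends to $\mathfrak a$, and (4.1) gives
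$$Z(\zeta)\le X(\zeta).\tag{A.1}$$

Next realize $G_2$ as the subalgebra of $D_4$ fixed by triality, so that $L_k(G_2)\subset L_k(D_4)\subset L_1(D_4)^{\otimes k}$. With suitably normalized root vectors of $D_4$,
$$x=E_{\epsilon_1-\epsilon_4}+E_{\epsilon_1+\epsilon_4}+E_{\epsilon_2+\epsilon_3},\qquad y_1=E_{\epsilon_1+\epsilon_3},\qquad y_2=E_{\epsilon_1+\epsilon_2}.$$
Under the one-parameter group of $\epsilon_1$, the algebra $\mathfrak a$ tends to $\mathfrak b=\operatorname{span}(x_0,y_1,y_2)$, where $x_0=E_{\epsilon_1-\epsilon_4}+E_{\epsilon_1+\epsilon_4}$. Hence
$$\operatorname{ch}\langle\mathfrak b\rangle\le Z(1).\tag{A.2}$$

### A.2 A lower bound for $\langle\mathfrak b\rangle$

The elements
$$g_1=x_0,\qquad g_2=E_{\epsilon_3+\epsilon_4},\qquad g_3=E_{\epsilon_2-\epsilon_3}$$
satisfy the Serre relations of $\mathfrak{sl}_4$ and generate a copy $\mathfrak m$ of its positive nilpotent subalgebra. Up to non-zero scalars, $[g_2,x_0]=y_1$ and $[g_3,y_1]=y_2$. Thus $\mathfrak b$ is an ideal of $\mathfrak m$, and $\mathfrak m/\mathfrak b$ is the positive nilpotent subalgebra of $\mathfrak{sl}_3$.

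Apply Section 4.2 to $\mathfrak m$. Let $\mathcal S$ consist of the shapes whose rows of colour $1$ have length at most $2k$, and take
$$c_{12}(a,b)=\min(a,2k-a,b),\qquad c_{23}(a,b)=\min(a,b),\qquad c_{13}=0.\tag{A.3}$$
Put $\Phi=\sum_{\mu\in\mathcal S}\operatorname{wt}(\mu)$. We claim that
$$\Phi\le\operatorname{ch}\langle\mathfrak b\rangle/(q)_\infty^3.\tag{A.4}$$

Consider first the lattice vertex algebra $L_1(D_4)$. The four roots $\rho_\mp=\epsilon_1\mp\epsilon_4$, $\rho_2=\epsilon_3+\epsilon_4$, $\rho_3=\epsilon_2-\epsilon_3$ are linearly independent. By the vertex operator construction, their currents have as correlation functions all products of $\prod(z-z')^{(\rho,\rho')}$ with a polynomial symmetric in each of the four groups of variables.

Take groups of sizes $N_-\ge N_+$, $N_2$, $N_3$. Let $\mu$ have columns $N_-,N_+$ in colour $1$, and single columns $N_2$ and $N_3$ in colours $2$ and $3$. Each of the four currents has square zero, so the corresponding correlation function $\phi$ of $g_1,g_2,g_3$ lies in $\Gamma_\mu$.

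In $\phi_\mu$, a row of colour $1$ carries $\rho_-$ if it has length one, and $\rho_-+\rho_+$ if it has length two. We have $(\rho_-,\rho_+)=0$, $(\rho_\mp,\rho_2)=\mp1$, $(\rho_\mp,\rho_3)=0$ and $(\rho_2,\rho_3)=-1$. The symmetric polynomials restrict onto $S_\mu$. So $\mu$ is attained with the pole orders (A.3) for $k=1$.

Now consider $\langle\mathfrak m\rangle\subset L_1(D_4)^{\otimes k}\otimes V(\mathfrak m/\mathfrak b)$. By (4.2), its character is the right side of (A.4). Given $\mu\in\mathcal S$, assign to the $t$-th factor, for $t\le k$, the columns $t$ and $2k+1-t$ of colour $1$ and the column $t$ of colours $2$ and $3$. Assign the remaining columns to $V(\mathfrak m/\mathfrak b)$. This last module attains every shape in colours $2$ and $3$, since it maps onto each $W_\ell(\mathfrak{sl}_3)$.

Between rows of colours $1$ and $2$, with lengths $a$ and $b$, the pole orders add up to
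$$\#\{t:\ 1\le t\le b,\ t\le a<2k+1-t\}=\min(a,2k-a,b).$$
Between colours $2$ and $3$ they add up to $\min(a,b)$. Now (P) and (L) give (A.4).

### A.3 An upper bound

Let $\mathcal A$ be the quotient of the polynomial ring $V(\mathfrak b)$ by the coefficients of all the fields
$$x_0(z)^ay_1(z)^{b_1}y_2(z)^{b_2},\qquad a+2b_1+2b_2>2k.\tag{A.5}$$
The span of these monomials is stable under $\operatorname{ad}\mathfrak m$, so $\mathfrak m[t]$ acts on $\mathcal A$. Induce $\mathcal A$ from $\mathfrak m[t]+\mathfrak b[t,t^{-1}]$ to $\mathfrak m[t,t^{-1}]$. The result is a quotient of $V(\mathfrak m)$ with character $\operatorname{ch}\mathcal A/(q)_\infty^3$, on which the fields (A.5) vanish.

We check the hypotheses of (U) for this module. Since $g_1(z)^{2k+1}=0$, only shapes in $\mathcal S$ occur. The bounds $c_{23}$ and $c_{13}$ follow from the Serre relations.

For $c_{12}$, consider a correlation function containing $g_1(z)^ag_2(w_1)\cdots g_2(w_b)$. It has at most simple poles at $w_i=z$. Its residue in $p$ of the variables $w_i$ replaces $g_1(z)^a$ by a multiple of $x_0(z)^{a-p}y_1(z)^p$. The residue is therefore zero if $p>a$ or $a+p>2k$.

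Take $p=\min(a,2k-a)+1$ and multiply the function by $\prod_i(w_i-z)$. Every monomial in the Taylor expansion of the product in the $w_i-z$ then involves at least $b-p+1$ of these variables. After setting all $w_i=w$, the original function has a pole of order at most $\min(p-1,b)=c_{12}(a,b)$. Thus (U) gives
$$\operatorname{ch}\mathcal A/(q)_\infty^3\le\Phi.\tag{A.6}$$

### A.4 Comparison with $L_k(\mathfrak{sl}_2)$

Let $\mathcal R$ be the quotient of $\mathbb C[e,h,f]$ by the ideal generated by the $\mathfrak{sl}_2$-module through $e^{k+1}$. The relations of $\mathcal R$ hold, as relations among fields, in the associated graded algebra of $L_k(\mathfrak{sl}_2)$ for the Poincaré–Birkhoff–Witt filtration.

Identify $e,h,f$ with root vectors of $\mathfrak{so}_5$ for the roots $\epsilon_1+\epsilon_2$, $\epsilon_1$, $\epsilon_1-\epsilon_2$. This identification also underlies the coincidence of monomial bases in [15]. The ring $\mathbb C[e,h,f]$ becomes the generalized Verma module of lowest weight $-k\epsilon_1$, and $\mathcal R$ becomes its finite-dimensional irreducible quotient.

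Multiplication by $h$ is now the raising operator of an $\mathfrak{sl}_2$-triple whose Cartan element acts on the degree $b$ part $\mathcal R_b$ by $2b-2k$. Hence
$$\mathcal R_b=h\mathcal R_{b-1}+\bigl(\mathcal R_b\cap\ker h^{2k+1-2b}\bigr)\quad(0\le b\le k),\qquad\mathcal R_{k+1}=h\mathcal R_k.$$
So for every monomial $m$ of degree $b\le k+1$ in $e$ and $f$ there is a relation
$$h^{\max(2k+1-2b,\,0)}\,(m+hm')=0$$
in $\mathcal R$, with $m'$ homogeneous of degree $b-1$.

Pass to the associated graded algebra once more, this time for the filtration by the number of factors $e$ and $f$. The terms containing $m'$ disappear. With $(h,e,f)$ in place of $(x_0,y_1,y_2)$, the remaining relations generate (A.5). Therefore
$$X(1)\le\operatorname{ch}\mathcal A.\tag{A.7}$$

Combining (A.7), (A.6), (A.4), (A.2) and (A.1), we have
$$\frac{X(1)}{(q)_\infty^3}\le\frac{\operatorname{ch}\mathcal A}{(q)_\infty^3}\le\Phi\le\frac{\operatorname{ch}\langle\mathfrak b\rangle}{(q)_\infty^3}\le\frac{Z(1)}{(q)_\infty^3}\le\frac{X(1)}{(q)_\infty^3}.$$
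Hence $Z(1)=X(1)$. The series $X(\zeta)-Z(\zeta)$ has non-negative coefficients and vanishes at $\zeta=1$, so it is zero. This proves (2.7) and completes the proof of the Theorem.
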